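# A short proof of the Han–Tarantello theorem on non-topological ABJM vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Tarantello determined the range of each flux, and of the energy, for a vortex system arising from the mass-deformed ABJM model. We give an elementary, self-contained proof of their results. We replace the plane of shooting data by a compact triangle of coefficients. The solution is explicit at one vertex and has infinite mass on the opposite side. Existence then follows from dominated convergence, Fatou's lemma and the intermediate value theorem. A short additional argument determines the exact set of flux pairs.

## 1. Results

Fix positive integers $N_1,N_2$ and put $M=N_1+N_2+1$. Starting from the self-dual equations of Mohammed, Murugan and Nastase [MMN], Han and Tarantello [HT] studied the system

$$
-\Delta u=e^{u+v}+e^v-4\pi N_1\delta_0,\qquad
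-\Delta v=e^{u+v}-e^u-4\pi N_2\delta_0\qquad\text{in }\mathbb R^2. \tag{1}
$$

We write $r=|x|$ and require $U=u-2N_1\ln r$ and $V=v-2N_2\ln r$ to be $C^2$ on $\mathbb R^2$. A *vortex* is a solution with $e^u,e^v,e^{u+v}\in L^1(\mathbb R^2)$, which is the finite-energy condition of [HT]. Set

$$
\gamma_1=\frac1{4\pi}\int(e^{u+v}+e^v),\qquad
\gamma_2=\frac1{4\pi}\int(e^{u+v}-e^u),\qquad \beta_i=\gamma_i-N_i .
$$

The fluxes are $2\pi\gamma_1$ and $2\pi\gamma_2$, and the energy is a fixed positive multiple of $\gamma_1-\gamma_2$.

The following statement comprises the three main theorems of [HT]. Section 5 translates it into gauge fields and records three corrections to the printed statements.

**Theorem 1 (Han–Tarantello).**

**(a)** *Every vortex, radial or not, satisfies $N_2+1<\gamma_2<M<\gamma_1$ and*

$$
\begin{gathered}
0<\beta_1(\beta_2-1)<N_1(N_2+1),\qquad \beta_2(\beta_1-1)>N_2(N_1+1),\\
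0<(\beta_1-1)(\beta_2-1)<(N_1+1)(N_2+1).
\end{gathered}\tag{2}
$$

*Moreover, as $r\to\infty$,*

$$
u=-2\beta_1\ln r+O(1),\qquad v=-2\beta_2\ln r+O(1), \tag{3}
$$

$$
\nabla u=-2\beta_1\,x/r^2+o(1/r),\qquad \nabla v=-2\beta_2\,x/r^2+o(1/r). \tag{4}
$$

**(b)** *Prescribe any one of the three numbers*

$$
\gamma_1\in(M,\infty),\qquad \gamma_2\in(N_2+1,M),\qquad \gamma_1-\gamma_2\in(0,\infty).
$$

*For every $L\in\mathbb R$ there is a radial vortex with the prescribed value and with $(2N_2+1)U(0)-(2N_1+1)V(0)=L$. Thus each value is attained by a one-parameter family of distinct vortices.*

**(c)** *There are radial vortices $(u_\varepsilon,v_\varepsilon)$, $0<\varepsilon<\varepsilon_0$, such that as $\varepsilon\to0$,*

$$
\gamma_1,\gamma_2\to M,\qquad e^{u_\varepsilon},e^{v_\varepsilon}\to0\ \text{ in }L^1,\qquad e^{u_\varepsilon+v_\varepsilon}\rightharpoonup4\pi M\delta_0\ \text{ as measures}.
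$$

**Previous proof.** The only proof I know is that of [HT]. It obtains (c) from an implicit function theorem in weighted Sobolev spaces. For (b) it uses a study of the zeros and monotonicity of radial solutions, two sets of a priori estimates, and a blow-up analysis based on a Harnack inequality and the classification for the singular Liouville equation. For the asymptotics of non-radial vortices it refers to earlier work.

**What is new.** Section 3 below replaces Sections 4–6 of [HT] and uses none of those tools. It also proves the continuity of the fluxes in the shooting parameter, which [HT] uses without proof. Section 2 proves (a), including the non-radial asymptotics. These two sections are the whole proof of Theorem 1.

The method also allows both fluxes to be prescribed at once, whereas [HT] prescribes one at a time. To my knowledge the following result is new.

**Theorem 2.** *A pair $(\beta_1,\beta_2)$ is attained by a vortex if and only if*

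$$
\beta_2>1,\qquad \beta_1(\beta_2-1)<N_1(N_2+1),\qquad \beta_2(\beta_1-1)>N_2(N_1+1). \tag{5}
$$

*Every such pair is attained by a radial vortex.*

**Credit.** The Pohozaev identity for (1), the parameter $L$, and the idea of treating $e^{u+v}$ as the leading term come from [HT]. Section 2 uses the Heinz trick (see [W]) and logarithmic potentials as in Chen–Li [CL]. Analogues of Theorem 2 for a different Chern–Simons system are due to Chern–Yang [CY] and Huang–Lin [HL]. No result of these papers is assumed.

## 2. Asymptotics and the Pohozaev identity

We give each nonlinear term its own coefficient. For $\theta=(\lambda,\mu,\nu)\in[0,1]^3$, consider

$$
-\Delta U=f:=\nu e^{u+v}+\mu e^v,\qquad -\Delta V=g:=\nu e^{u+v}-\lambda e^u, \tag{6}
$$

where $u=U+2N_1\ln r$ and $v=V+2N_2\ln r$. System (1) is the case $\theta=(1,1,1)$. Define three masses in $[0,\infty]$ by

$$
A=\frac1{4\pi}\int\lambda e^u,\qquad B=\frac1{4\pi}\int\mu e^v,\qquad C=\frac1{4\pi}\int\nu e^{u+v}.
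$$

When they are finite, put $\gamma_1=C+B$, $\gamma_2=C-A$ and $\beta_i=\gamma_i-N_i$.

**Lemma 3.** *Suppose a solution of (6) has $w:=e^u+e^v+e^{u+v}\in L^1$. Then $\beta_1,\beta_2>1$, the asymptotics (3) and (4) hold, and*

$$
\beta_1\beta_2-N_1N_2=C+B-A. \tag{7}
$$

*Proof.* **Step 1: $w=o(r^{-2})$.** Since $|f|,|g|\le w$ and $\Delta e^h\ge e^h\Delta h$ for any $C^2$ function $h$, we have $\Delta w\ge-2w^2$ away from $0$.

Let $D$ be the closed disc with centre $x$ and radius $|x|/2$. The number $\epsilon=\frac1\pi\int_Dw$ tends to $0$ as $|x|\to\infty$. Choose $z\in D$ maximizing $\operatorname{dist}(z,\partial D)^2w(z)$, and put $d=\operatorname{dist}(z,\partial D)$ and $m=w(z)$.

On $|y-z|\le d/2$ we have $w\le4m$, so $w(y)+8m^2|y-z|^2$ is subharmonic there. The mean value inequality gives $m\le\epsilon/\rho^2+4m^2\rho^2$ for $0<\rho\le d/2$. With $t=m\rho^2$, this reads

$$
t(1-4t)\le\epsilon\qquad\text{for }0<t\le md^2/4 .
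$$

If $\epsilon<1/16$, the inequality fails at $t=1/8$, so $md^2/4<1/8$. Taking $t=md^2/4$ then gives $|x|^2w(x)/4\le md^2\le8\epsilon$.

**Step 2: proof of (4).** The function $f$ is bounded and integrable. Hence

$$
P(x)=\frac1{2\pi}\int\ln\frac{|y|}{|x-y|}\,f(y)\,dy
$$

is $C^1$, solves $-\Delta P=f$, and satisfies

$$
|x|\nabla P(x)+2\gamma_1\frac{x}{|x|}=\frac1{2\pi}\int\Big(\frac{x}{|x|}-\frac{|x|(x-y)}{|x-y|^2}\Big)f(y)\,dy .
$$

On $D$, the kernel has $L^1$ norm $O(|x|^2)$ and $f=o(|x|^{-2})$. Outside $D$, the kernel is bounded by $3$ and tends to $0$ for each fixed $y$. So the right side tends to $0$ as $|x|\to\infty$.

In particular $P=O(\ln r)$. By Step 1, $U$ is bounded above. The harmonic function $U-P$ is therefore at most $O(\ln r)$, and so it is constant. This proves (4) for $u$. The same argument applies to $v$.

**Step 3: proof of (3) and $\beta_i>1$.** By (4), $u$ and $v$ differ by $O(1)$ from their circular means $\bar u$ and $\bar v$. Integrating (6) gives

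$$
r\bar u'=-2\beta_1+\frac1{2\pi}\int_{|y|>r}f,\qquad r\bar v'=-2\beta_2+\frac1{2\pi}\int_{|y|>r}g .
$$

Since $f\ge0$, we get $u\ge-2\beta_1\ln r-O(1)$, and $e^u\in L^1$ forces $\beta_1>1$. By (4), it follows that $|g|\le(e^v+1)e^u=O(r^{-2-\delta})$ for some $\delta>0$. The second formula now gives (3) for $v$, and $e^v\in L^1$ forces $\beta_2>1$. Finally $f\le(e^u+1)e^v=O(r^{-2\beta_2})$, so the first formula gives (3) for $u$.

**Step 4: proof of (7).** Let $W=\nu e^{u+v}+\mu e^v-\lambda e^u$, so that $\nabla W=g\nabla u+f\nabla v$. Away from $0$, the vector field

$$
(x\cdot\nabla u)\nabla v+(x\cdot\nabla v)\nabla u+(W-\nabla u\cdot\nabla v)\,x
$$

has divergence $2W$. Integrate over an annulus and let its inner radius tend to $0$. In polar coordinates $(r,\varphi)$ we obtain, for every solution of (6),

$$
\frac1{2\pi}\int_0^{2\pi}\big(r^2u_rv_r-u_\varphi v_\varphi+r^2W\big)\,d\varphi=4N_1N_2+\frac1\pi\int_{|y|<r}W. \tag{8}
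$$

Now let $r\to\infty$ and use Steps 1 and 2. ∎

Combining (7) with $\gamma_1=C+B$ and $\gamma_2=C-A$ gives

$$
\begin{aligned}
A&=N_1(N_2+1)-\beta_1(\beta_2-1),\\
B&=\beta_2(\beta_1-1)-N_2(N_1+1),\\
C&=(N_1+1)(N_2+1)-(\beta_1-1)(\beta_2-1),
\end{aligned}\tag{9}
$$

and also

$$
\gamma_2(\gamma_1-M)=N_2A+(N_2+1)B,\qquad \gamma_1(M-\gamma_2)=(N_1+1)A+N_1B. \tag{10}
$$

**Proof of Theorem 1(a).** Lemma 3 gives (3), (4) and $\gamma_i>N_i+1$. A vortex has $A,B,C>0$. Hence (9) gives (2), and (10) gives $\gamma_2<M<\gamma_1$. ∎

## 3. Existence

### The triangle

Let $T=\{(\lambda,\mu,\nu)\in[0,1]^3:\lambda+\mu+\nu=1\}$. For $\theta\in T$, take the radial solution of (6) with $U(0)=V(0)=0$, that is,

$$
U(r)=-\int_0^r s\ln\frac rs\,f(s)\,ds,\qquad V(r)=-\int_0^r s\ln\frac rs\,g(s)\,ds .
$$

The kernel lies in $[0,r]$, so Picard iteration gives a unique local solution. Since $f\ge0$, we have $U\le0$. Hence $g\ge-r^{2N_1}$ and $V\le r^{2N_1+2}$. Thus $f$ and $g$ stay bounded on bounded intervals, uniformly in $\theta$, and the solution is global. By Gronwall's inequality, $(U,V)$ depends continuously on $\theta$ in $C^1[0,R]$ for every $R$.

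Define

$$
G=\{\theta\in T:\ e^u,e^v,e^{u+v}\in L^1(\mathbb R^2)\}.
$$

We make three observations.

**The vertex $\theta_0=(0,0,1)$ lies in $G$.** Here the solution is

$$
U=V=-\ln\Big(1+\frac{r^{2M}}{4M^2}\Big).
$$

So $e^u=O(r^{-2N_2-2})$ and $e^v=O(r^{-2N_1-2})$ at infinity. Also $A=B=0$ and $C=\gamma_1=\gamma_2=M$.

**On the side $\nu=0$ we have $A+B=\infty$, so this side misses $G$.** Here $g\le0$, so $V\ge0$, and $B=\infty$ if $\mu>0$. If $\mu=0$, then $\lambda=1$ and $U=0$, so $A=\infty$.

**Each $\theta\in G$ with $\lambda,\mu,\nu>0$ gives a vortex.** Put $\kappa=\sqrt{\nu/(\lambda\mu)}$ and define $\tilde u,\tilde v$ by

$$
e^{\tilde u(x)}=\kappa^2\lambda e^{u(\kappa x)},\qquad e^{\tilde v(x)}=\kappa^2\mu e^{v(\kappa x)}. \tag{11}
$$

Then $e^{(\tilde u+\tilde v)(x)}=\kappa^2\nu e^{(u+v)(\kappa x)}$. Hence $(\tilde u,\tilde v)$ solves (1) and has the same masses $A,B,C$. Its regular parts satisfy $e^{\tilde U(0)}=\lambda\kappa^{2N_1+2}$ and $e^{\tilde V(0)}=\mu\kappa^{2N_2+2}$, so

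$$
(2N_2+1)\tilde U(0)-(2N_1+1)\tilde V(0)=M\ln\frac\lambda\mu+(N_2-N_1)\ln\nu. \tag{12}
$$

### Decay is stable

**Lemma 4.** *The set $G$ is open in $T$. The functions $e^u,e^v,e^{u+v}$ depend continuously in $L^1$ on $\theta\in G$.*

*Proof.* Fix a point of $G$ and choose $\delta>0$ with $2+\delta<2\min(\beta_1,\beta_2)$. By Lemma 3, for some large $R$,

$$
Ru'(R)<-2-\delta,\qquad Rv'(R)+\delta^{-1}R^2e^{u(R)}<-2-\delta .
$$

These two inequalities persist for all nearby $\theta\in T$. Take such a $\theta$ and let $r\ge R$. Since $(ru')'=-rf\le0$, we have $e^{u(r)}\le e^{u(R)}(R/r)^{2+\delta}$. Since $(rv')'=-rg\le re^u$, it follows that

$$
rv'(r)\le Rv'(R)+\delta^{-1}R^2e^{u(R)}<-2-\delta .
$$

Hence $e^u$, $e^v$ and $e^{u+v}$ are at most $K(1+r)^{-2-\delta}$ on $\mathbb R^2$, with one constant $K$ for all nearby $\theta$. This proves openness, and dominated convergence gives continuity. ∎

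### Proof of Theorem 1(b)

Fix $L$. For $0<\nu<1$, define $\theta(\nu)=(\lambda,\mu,\nu)$ by

$$
\lambda+\mu=1-\nu,\qquad \lambda/\mu=\big(e^L\nu^{N_1-N_2}\big)^{1/M},
$$

so that the right side of (12) equals $L$. The ratio $\lambda/\mu$ has a limit in $[0,\infty]$ as $\nu\to0$. The path therefore extends continuously to $[0,1]$, with $\theta(1)=\theta_0\in G$ and $\theta(0)\notin G$.

Since $G$ is open, there is a largest $\nu_*\in[0,1)$ with $\theta(\nu_*)\notin G$. At this point $A+B+C=\infty$. For $\nu_*=0$ this was shown above, and for $\nu_*>0$ it holds because all three coefficients are positive.

By Fatou's lemma, $A+B+C\to\infty$ as $\nu\downarrow\nu_*$. By (9) and $\beta_i>1$, the masses $A$ and $C$ are bounded on $G$. Hence $B\to\infty$, and therefore

$$
\gamma_1=B+C\to\infty,\qquad \gamma_1-\gamma_2=A+B\to\infty,\qquad 0<\beta_2-1\le\frac{N_1(N_2+1)}{\beta_1}\to0 .
$$

The upper bound on $\beta_2-1$ is the inequality $A\ge0$ in (9).

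Thus the triple $(\gamma_1,\gamma_2,\gamma_1-\gamma_2)$ is continuous on $(\nu_*,1]$, equals $(M,M,0)$ at $\nu=1$, and tends to $(\infty,N_2+1,\infty)$ as $\nu\downarrow\nu_*$. By the intermediate value theorem, the prescribed value is attained at some $\nu\in(\nu_*,1)$. The rescaling (11) gives the required vortex. ∎

### Proof of Theorem 1(c)

On the same path take $\nu=1-\varepsilon$ with $0<\varepsilon<1-\nu_*$, and let $(u_\varepsilon,v_\varepsilon)$ be the vortex (11). As $\varepsilon\to0$ we have $\kappa\to\infty$. Lemma 4 at $\theta_0$ gives $A,B\to0$ and $C\to M$, which proves the first two claims. It also shows that $e^{u+v}$ converges in $L^1$. Hence, for bounded continuous $\zeta$,

$$
\int\zeta\,e^{u_\varepsilon+v_\varepsilon}=\nu\int\zeta(y/\kappa)\,e^{(u+v)(y)}\,dy\longrightarrow4\pi M\zeta(0).
$$

This completes the proof of Theorem 1. ∎

## 4. Prescribing both fluxes

This section proves Theorem 2 and is not needed for Theorem 1. Define $\psi=\beta_2-1$ on $G$ and $\psi=0$ on $T\setminus G$.

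**Lemma 5.** *The function $\psi$ is continuous on $T$.*

*Proof.* Let $\theta_n\in G$ converge to $\theta$, with $\psi(\theta_n)\ge\eta>0$. By Lemma 4, it suffices to show that $\theta\in G$. We may assume $\theta\ne\theta_0$.

At $\theta_n$, formulas (9) and (10) give $N_2+1\le\beta_1\le N_1(N_2+1)/\eta$. So the masses are bounded, and $C\le(N_1+1)(N_2+1)-N_2\eta$. By Fatou's lemma, the same bounds on the masses hold at $\theta$.

Thus $\beta_1,\beta_2$ are defined at $\theta$, and integrating (6) gives $ru'\to-2\beta_1$ and $rv'\to-2\beta_2$. Since $W$ is radial and integrable, $r^2W\to0$ along some sequence $r\to\infty$. So (8) yields (7) and (9) at $\theta$. The bound on $C$ then gives $(\beta_1-1)(\beta_2-1)>0$.

Since $\lambda>0$ or $\mu>0$, one of $e^u,e^v$ is integrable. Hence one of $\beta_1,\beta_2$ is at least $1$. Both therefore exceed $1$, and $\theta\in G$. ∎

We use the Poincaré–Miranda theorem [Mi] in the following form. Let $F_1,F_2$ be continuous on $[0,1]^2$, with $F_1(0,t)\le0\le F_1(1,t)$ and $F_2(s,0)\le0\le F_2(s,1)$ for all $s,t$. Then $F_1$ and $F_2$ have a common zero.

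**Proof of Theorem 2.** Necessity is part of Theorem 1(a).

Conversely, let $(\beta_1^*,\beta_2^*)$ satisfy (5). Define $A^*,B^*>0$ from this pair by (9), and put $\eta=\beta_2^*-1>0$. By (5),

$$
\eta+N_2(N_1+1)\frac{\eta}{\eta+1}<\beta_1^*\eta<N_1(N_2+1).
$$

The left side increases with $\eta$ and equals the right side at $\eta=N_1$. Hence $\eta<N_1$.

Parametrize $T$ by $\theta=(s(1-t),\,st,\,1-s)$ with $(s,t)\in[0,1]^2$, and set

$$
F_1=\eta-\psi,\qquad
F_2=\begin{cases}\max(\psi-\eta/2,\,0)\,(A^*B-B^*A)&\text{on }G,\\ 0&\text{on }T\setminus G.\end{cases}
$$

Both functions are continuous by Lemmas 4 and 5, since $F_2$ vanishes on the open set $\{\psi<\eta/2\}\supset T\setminus G$. Their boundary signs are as follows.

- At $s=0$ we have $\psi=N_1$, so $F_1<0$.
- At $s=1$ we have $\psi=0$, so $F_1>0$.
- At $t=0$ we have $B=0$, so $F_2\le0$.
- At $t=1$ we have $A=0$, so $F_2\ge0$.

So there is a common zero. At it, $\theta\in G$ and $\beta_2=\beta_2^*$, and by (9),

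$$
0=A^*B-B^*A=(A^*\beta_2^*+B^*\eta)(\beta_1-\beta_1^*).
$$

Hence $\beta_1=\beta_1^*$. Then $A=A^*>0$ and $B=B^*>0$, so $\lambda,\mu>0$. Also $\nu>0$, because $\theta\in G$. The rescaling (11) gives the required radial vortex. ∎

## 5. Translation to gauge fields

Let $k,\sigma>0$, $c^2=\sigma k/2\pi$ and $p\in\mathbb R^2$. Write $D_j\phi_i=(\partial_j-\mathrm i a^{(i)}_j)\phi_i$ and $f^{(i)}_{12}=\partial_1a^{(i)}_2-\partial_2a^{(i)}_1$. The first-order system corresponding to (1) is

$$
\begin{gathered}
D_1\phi_i+\mathrm iD_2\phi_i=0\quad(i=1,2),\\
f^{(1)}_{12}=\frac{8\pi^2}{k^2}|\phi_2|^2(|\phi_1|^2+c^2),\qquad
f^{(2)}_{12}=\frac{8\pi^2}{k^2}|\phi_1|^2(|\phi_2|^2-c^2),
\end{gathered}\tag{13}
$$

where $\phi_i$ vanishes only at $p$, with multiplicity $N_i$. By the standard reduction [JT], its solutions correspond, up to gauge, to those of (1) through

$$
\phi_1=c\,e^{u/2+\mathrm iN_1\vartheta},\qquad \phi_2=c\,e^{v/2+\mathrm iN_2\vartheta},\qquad a^{(i)}=N_i\nabla\vartheta+(\partial_2,-\partial_1)\ln|\phi_i| .
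$$

Here $\vartheta=\arg(x-p)$, and $u,v$ are evaluated at $2\sigma(x-p)$. Direct computation gives

$$
f^{(1)}_{12}=2\sigma^2(e^{u+v}+e^v),\qquad f^{(2)}_{12}=2\sigma^2(e^{u+v}-e^u),\qquad |D_j\phi_i|=\big|\nabla|\phi_i|\big|\quad(x\ne p).
$$

The fluxes are therefore $\Phi_i=\int f^{(i)}_{12}=2\pi\gamma_i$. For the gauge group $U(N)\times U(N)$ with $N\ge2$, the energy in [HT] is $E=\frac{N(N-1)\sigma k}{4\pi}(\Phi_1-\Phi_2)$. By (3) and (4),

$$
|\phi_i|^2\asymp r^{-2\beta_i},\qquad |D_j\phi_i|^2\asymp r^{-2\beta_i-2},\qquad f^{(1)}_{12}\asymp r^{-2\beta_2},\qquad -f^{(2)}_{12}\asymp r^{-2\beta_1}. \tag{14}
$$

Thus parts (a) and (b) of Theorem 1 give Theorems 2 and 3 of [HT]. Part (c) gives $f^{(i)}_{12}\rightharpoonup2\pi M\delta_p$, $\|f^{(1)}_{12}-f^{(2)}_{12}\|_{L^1}\to0$ and $(\beta_1,\beta_2)\to(N_2+1,N_1+1)$, which is Theorem 1 of [HT].

Three points in the arXiv text of [HT] need correction.

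1. Its decay estimates interchange the exponents of $f^{(1)}_{12}$ and $f^{(2)}_{12}$. The two-sided bounds (14) show which are correct.
2. The range "$\gamma_1>N_1+1$" in its Theorem 3 must read $\gamma_1>M$, as in its Theorem 2 and its Section 6.
3. Its self-dual equations, read literally with the lower sign, have $D_1-\mathrm iD_2$ in the first line of (13). With that sign $\ln|\phi_1|^2$ would be subharmonic, so $|\phi_1|^2$ could not be integrable. The signs in (13) are those that yield (1), the system that [HT] analyses. I make no claim about the derivation of (13) or of $E$ from the Lagrangian.
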